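\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Etop}{\mathcal{E}_{\mathrm{top}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title{Short proofs in the trace theory of Sobolev mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the obstruction theorem and the extension theorem of Mironescu and Van Schaftingen for traces of $W^{1,p}$ mappings into a compact manifold $\N$. The obstruction at integer exponents is exhibited by a single formula. Extensions are obtained by composing the boundary datum with a random piecewise affine map, without liftings, density theorems or singular retractions of the target. The construction only requires $\pi_1(\N),\dots,\pi_{\lfloor p-2\rfloor}(\N)$ to be finite and $\pi_{\lfloor p-1\rfloor}(\N)$ to be trivial, so it also proves Van Schaftingen's later sharp result on the cylinder.
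\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$ and $1<p<\infty$. Write $n=m-1$ and $\Omega=\B^n\times(0,1)$, where $\B^n$ is the open unit ball. By a theorem of E.~\textsc{Gagliardo} \cite{Ga}, the traces on $\B^n\times\{0\}$ of maps in $W^{1,p}(\Omega,\R^\nu)$ form the space $W^{1-1/p,p}(\B^n,\R^\nu)$ of measurable maps with finite energy
\[
\E(u)=\iint_{\B^n\times\B^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+p-1}}\dif x\dif y .
\]
Let now $\N\subset\R^\nu$ be a compact connected smooth submanifold without boundary, and denote by $W^{1,p}(\Omega,\N)$ and $W^{1-1/p,p}(\B^n,\N)$ the subsets of maps with values in $\N$ almost everywhere. An \emph{extension} of $u\in W^{1-1/p,p}(\B^n,\N)$ is a map $U\in W^{1,p}(\Omega,\N)$ with trace $u$. Whether every $u$ has one depends on the homotopy groups of $\N$. P.~\textsc{Mironescu} and J.~\textsc{Van Schaftingen} \cite{MVS} proved a negative and a positive result on this question. Our purpose is to simplify the proofs of both.

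\medbreak
The negative result describes the \emph{analytical obstructions}.

\begin{theorem}\label{thm:obs}
Let $2\le p<m$. Suppose that
\begin{enumerate}
\item[a)] $\pi_\ell(\N)$ is infinite for some integer $1\le\ell\le p-1$, or
\item[b)] $p$ is an integer and $\pi_{p-1}(\N)$ is nontrivial.
\end{enumerate}
Then some map in $C^\infty(\B^n,\N)\cap W^{1-1/p,p}(\B^n,\N)$ has no extension.
\end{theorem}

This is \cite[Theorem 5]{MVS}. Case a) goes back to F.~\textsc{Bethuel} and F.~\textsc{Demengel} \cite{BD} and to F.~\textsc{Bethuel} \cite{Be}; our proof is a shortened form of the argument in \cite{Be,MVS}. Case b) was discovered in \cite{MVS}. The proof there approximates extensions by smooth maps with controlled boundary values, builds a sequence of maps violating the linear estimate, transplants it to higher dimensions, and glues infinitely many rescaled terms. We show instead that
\begin{equation}\label{eq:example}
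u(y,z)=v\bigl(e^{1/(1-|z|^2)}\,y\bigr),\qquad (y,z)\in\B^n\subset\R^{p-1}\times\R^{m-p},
\end{equation}
is an example, for any smooth map $v:\R^{p-1}\to\N$ that is constant outside a compact subset of $\B^{p-1}$ and represents a nontrivial element of $\pi_{p-1}(\N)$.

\medbreak
We prove the positive result in the following form.

\begin{theorem}\label{thm:ext}
Let $p\ge2$ and $k=\lfloor p-1\rfloor$. Suppose that $\pi_1(\N),\dots,\pi_{k-1}(\N)$ are finite and that $\pi_k(\N)$ is trivial. Then every $u\in W^{1-1/p,p}(\B^n,\N)$ has an extension $U$ such that
\[
\int_\Omega|DU|^p\le C(m,p,\N)\,\E(u).
\]
\end{theorem}

When all these groups are trivial, Theorem~\ref{thm:ext} is due to R.~\textsc{Hardt} and F.H.~\textsc{Lin} \cite{HL}, who used a singular retraction of $\R^\nu$ onto $\N$. The extension theorem of \cite[Theorem 6]{MVS}, with its estimate \cite[Theorem 7]{MVS}, is the case where $p\ge3$, $\pi_1(\N)$ is finite and $\pi_2(\N),\dots,\pi_k(\N)$ are trivial. It was deduced from the theorem of Hardt and Lin and from a lifting theorem \cite{MVSlift}, which rests in turn on a reverse oscillation inequality and on a density theorem for fractional Sobolev mappings.

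The general case was left open in \cite{MVS}. It was settled by J.~\textsc{Van Schaftingen} \cite{VS}, on more general domains, by modifying a linear extension of $u$ along a decomposition into good and bad cubes. For $p<m$ the hypotheses are necessary, by Theorem~\ref{thm:obs} and the topological obstruction of \cite{HL,BD}.

\medbreak
Our proof uses none of these results, and it separates the analysis from the topology. We triangulate the half-space in the manner of Whitney, send each vertex to an independent random point of $\B^n$ below it, and interpolate to get a piecewise affine map $A$. One computation of an expectation shows that $u\circ A$ is continuous on the $(k-1)$-skeleton, has summable oscillations there, and extends continuously to the $k$-skeleton. The remaining steps concern only continuous maps on a simplicial complex.

The random map $A$ and the example \eqref{eq:example} are the new ingredients; the others are borrowed. Constructing a Lipschitz map on a skeleton and extending it homogeneously is the scheme of S.~\textsc{Zimmerman} \cite{Zi} for Lipschitz data, and of \cite{VS}. The use of finite homotopy groups to bound Lipschitz constants comes from \cite{VS}, and has precedents in quantitative topology \cite{FW}. Generic skeletons go back to B.~\textsc{White} \cite{Wh}, and compositions with generic Lipschitz maps on complexes are studied in \cite{MaVS,BPVS}. Our summation over scales is a relative of the reverse oscillation inequality of \cite{MVSlift}.

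\medbreak
Throughout, $c$ and $C$ are positive constants depending only on $m$, $p$ and $\N$. We fix $\delta>0$ such that the nearest point projection $\Pi$ onto $\N$ is smooth and Lipschitz on the closed $\delta$-neighbourhood of $\N$. Two continuous $\N$-valued maps at uniform distance at most $\delta$ are then homotopic, by projecting the segment between them. This homotopy is stationary wherever the two maps agree.

\section{Analytical obstructions}

Fix $b\in\N$ and an integer $1\le\ell\le p-1$. Let $\mathcal V$ be the set of smooth maps $v:\R^\ell\to\N$ that equal $b$ outside a compact subset of $\B^\ell$. Each has a class $[v]\in\pi_\ell(\N,b)$, and we set
\[
\Etop(\alpha)=\inf\Bigl\{\int_{\B^\ell}|Dv|^p;\ v\in\mathcal V,\ [v]=\alpha\Bigr\}.
\]
Since $p>\ell$, smoothing and projecting show that the infimum does not change if we admit all maps in $W^{1,p}(\B^\ell,\N)$ with boundary value $b$. By Morrey's inequality, maps of small energy are uniformly close to $b$, and sets of maps of bounded energy are uniformly precompact. Therefore $\Etop(\alpha)>0$ for nontrivial $\alpha$, and $\Etop$ is unbounded if $\pi_\ell(\N)$ is infinite.

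Both cases of Theorem~\ref{thm:obs} use the following lower bound from \cite{Be,MVS}. We prove it by the averaging argument of R.~\textsc{Schoen} and K.~\textsc{Uhlenbeck} \cite{SU}, which handles $p=\ell+1$ and $p>\ell+1$ together.

\begin{lemma}\label{lem:lower}
Let $v\in\mathcal V$, $0<\rho<R$ and $G=\{(y,t)\in\R^\ell\times(0,\infty);\ |y|^2+t^2<R^2\}$. If $U\in W^{1,p}(G,\N)$ has trace $v(\cdot/\rho)$ on $\{t=0\}$, then
\[
\int_G|DU|^p\ge c\,\Etop([v])\int_\rho^R r^{\ell-p}\dif r .
\]
\end{lemma}

\begin{proof}
Setting $U(y,t)=v(y/\rho)$ for $t<0$ gives a $W^{1,p}$ map on the whole ball of radius $R$. By Poincar\'e's inequality, its mollifications satisfy
\[
\dist(U_\varepsilon(x),\N)^p\le C\varepsilon^{p-\ell-1}\int_{|x'-x|<\varepsilon}|DU(x')|^p\dif x',
\]
and this tends to $0$ locally uniformly. By Fubini's theorem, along a sequence $\varepsilon\to0$ and for almost every $r\in(\rho,R)$, we have $U_\varepsilon\to U$ in $W^{1,p}$ on the sphere of radius $r$, hence uniformly on it. On this sphere $U$ is thus continuous and homotopic to $\Pi\circ U_\varepsilon$, so it is null-homotopic.

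Parametrize both hemispheres by $\B^\ell$ through stereographic projection. The two resulting maps equal $b$ on $\partial\B^\ell$ and are homotopic relative to $\partial\B^\ell$. The lower one represents $[v]$, and hence so does the upper one. By scaling, the integral of $|DU|^p$ over the upper hemisphere is at least $c\,r^{\ell-p}\Etop([v])$. Integrate in $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs} b)]
Let $\ell=p-1<n$ and take $v\in\mathcal V$ with $[v]$ nontrivial. The function $\rho(z)=e^{-1/(1-|z|^2)}$ is smooth, positive and Lipschitz on $\B^{n-\ell}$. The map \eqref{eq:example} is $u(y,z)=v(y/\rho(z))$, and it is smooth in $\B^n$.

The map $F(y,s)=v(y/s)$, defined for $s>0$, is homogeneous of degree $0$ and Lipschitz on the unit half-sphere. Hence $|F(a)-F(a')|\le C_v|a-a'|/|a|$, where $C_v$ denotes constants that also depend on $v$. Taking $a=(y,\rho(z))$ we find, for $x=(y,z)$ and $x+h$ in $\B^n$,
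\[
|u(x+h)-u(x)|\le C_v\min\{1,|h|/\rho(z)\}.
\]
Since $u=b$ outside $T=\{(y,z)\in\B^n;\ |y|<\rho(z)\}$,
\[
\E(u)\le C_v\int_T\int_{\R^n}\frac{\min\{1,|h|/\rho(z)\}^p}{|h|^{n+p-1}}\dif h\dif x
\le C_v\int_T\frac{\dif y\dif z}{\rho(z)^{\ell}}\le C_v|\B^{n-\ell}|<\infty .
\]

Suppose that $u$ has an extension $U$. Put $R(z)=(1-|z|^2)^{1/2}$. As $\ln R\ge-1/(2R^2)$, we have $\ln(R/\rho)\ge1/(2R^2)$. For almost every $z$, Lemma~\ref{lem:lower} applies to the slice $U(\cdot,z,\cdot)$ with radii $\rho(z)<R(z)$. This gives the contradiction
\[
\int_\Omega|DU|^p\ge c\,\Etop([v])\int_{\B^{n-\ell}}\frac{\dif z}{1-|z|^2}=\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs} a)]
Note that $\ell<n$. Choose classes $\alpha_j$, $j\ge1$, with $E_j=\Etop(\alpha_j)$ so large that
\[
\sum_jE_j^{-1/p}<\infty\qquad\text{and}\qquad r_j:=E_j^{-1/(m-p)}\le2^{-j}/20 .
\]
Take $v_j\in\mathcal V$ in $\alpha_j$ with $\int|Dv_j|^p\le2E_j$. For $(x',x'')\in\R^{\ell-1}\times\R^{n-\ell+1}$, set $w_j(x',x'')=v_j(x',|x''|-3)$. This map is smooth and equals $b$ outside $4\B^n$. Moreover,
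\[
\int_{\R^n}|w_j(x+h)-w_j(x)|^p\dif x\le C\min\{1,E_j|h|^p\}.
\]
Integrating against $|h|^{1-n-p}$, we see that the fractional energy of $w_j$ on $\R^n$ is at most $CE_j^{1-1/p}$.

On the other hand, let $W\in W^{1,p}(5\B^n\times(0,2),\N)$ have trace $w_j$. For almost every unit vector $\theta\in\R^{n-\ell+1}$, Lemma~\ref{lem:lower} applies to $(y',y_\ell,t)\mapsto W(y',(3+y_\ell)\theta,t)$ with $\rho=1$ and $R=2$. Integration in $\theta$ yields $\int|DW|^p\ge cE_j$.

Let $a_j=(1-2^{-j},0,\dots,0)$. The balls $a_j+5r_j\B^n$ are disjoint and form a locally finite family in $\B^n$. Define the smooth map $u$ as $w_j((x-a_j)/r_j)$ on the $j$th ball and as $b$ elsewhere. At most two balls contribute to a difference $u(x)-u(y)$, and both energies scale like $r^{m-p}$. Hence
\[
\E(u)\le C\sum_jr_j^{m-p}E_j^{1-1/p}=C\sum_jE_j^{-1/p}<\infty,
\]
whereas an extension would have energy at least $c\sum_jr_j^{m-p}E_j=\infty$.
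\end{proof}

\section{Construction of the extension}

In this section $k=\lfloor p-1\rfloor\ge1$, so that $k\le p-1<k+1$, and $u\in W^{1-1/p,p}(\B^n,\N)$ is fixed. For $x\in\B^n$ we write $B(x,t)=\{y\in\B^n;\ |y-x|<t\}$. This set is convex, and its measure is comparable to $t^n$ for bounded $t$.

\subsection*{The triangulation}
For $j\ge1$, tile $\R^n\times[2^{-j},2^{1-j}]$ by dyadic cubes of side $2^{-j}$. Subdivide their faces by coning from the centres, in order of increasing dimension; the bottom of a cube inherits its subdivision from the smaller cubes below. This is the usual Whitney triangulation (compare \cite[Lemma 4.1]{Zi}). It is locally finite, and all cubes are subdivided alike, so only finitely many shapes occur.

The letter $\sigma$ will always denote an $m$-simplex that meets $\Omega$, and $r_\sigma=2^{-j(\sigma)}$ is the side of its cube. Let $K$ be the complex formed by these simplices and their faces, and let $K^d$ be its $d$-skeleton, with $K^d=K$ for $d\ge m$.

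Choose a point $x_\sigma$ in the projection of $\sigma\cap\Omega$ onto $\B^n$, and put $B_\sigma=B(x_\sigma,\Lambda r_\sigma)$ with $\Lambda=3\sqrt n+2$. For each vertex $v$, select one simplex $\sigma'\ni v$ and put $D_v=B(x_{\sigma'},r_{\sigma'})$. The sides of touching cubes differ by a factor of at most $2$. Consequently:
\begin{itemize}
\item $B_\sigma$ contains the projection of $\sigma\cap\Omega$;
\item if $v$ is a vertex of $\sigma$, then $D_v\subset B_\sigma$ and $|D_v|\ge c\,r_\sigma^n$;
\item for each $j$, the sets $B_\sigma$ with $j(\sigma)=j$ overlap at most $C$ times.
\end{itemize}

\subsection*{A continuous map on the $k$-skeleton}
For $i\ge1$, let $u_i(x)$ be the mean of $u$ over $B(x,2^{-i})$; it depends continuously on $x$. Define $\omega_i\ge0$ by
\[
\omega_i(x)^p=2^{2ni}\iint_{B(x,(2\Lambda+1)2^{-i})^2}|u(y)-u(z)|^p\dif y\dif z .
\]
By Jensen's inequality, if $x,y\in\B^n$ and $|x-y|\le2\Lambda2^{-i}$, then
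\begin{equation}\label{eq:point}
|u_{i+1}(x)-u_i(x)|+|u_i(x)-u_i(y)|+\dist(u_i(x),\N)\le C\omega_i(y).
\end{equation}
By Fubini's theorem and summation of a geometric series,
\begin{equation}\label{eq:sum}
\sum_i2^{i(p-1)}\int_{\B^n}\omega_i^p
\le C\sum_i2^{i(n+p-1)}\iint_{|y-z|\le C2^{-i}}|u(y)-u(z)|^p\dif y\dif z\le C\E(u).
\end{equation}

The next proposition contains all the fractional analysis in the proof. It needs no assumption on the homotopy groups.

\begin{proposition}\label{prop:random}
There are a continuous map $f:K^k\to\N$ and numbers $\theta_\sigma\ge0$ such that
\begin{gather}
|f(\xi)-u_{j(\sigma)}(x)|\le\theta_\sigma\qquad\text{for all }\xi\in\sigma\cap K^{k-1}\text{ and }x\in B_\sigma,\label{eq:close}\\
\sum_\sigma r_\sigma^{m-p}\theta_\sigma^p\le C\E(u).\label{eq:theta}
\end{gather}
\end{proposition}

\begin{proof}
Choose the points $A(v)\in D_v$ independently and uniformly at random, and extend $A$ affinely to each simplex. Fix $\sigma$ and write $j=j(\sigma)$. By convexity $A(\sigma)\subset B_\sigma$, and $A$ is always $C$-Lipschitz on $\sigma$. Any $\xi\in\sigma$ has a barycentric coordinate of size at least $1/(m+1)$. Conditioning on the images of the other vertices, we see that $A(\xi)$ has a density bounded by $C2^{jn}$.

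For $d\in\{k-1,k\}$ and $i\ge j$, fix a deterministic $c2^{-i}$-net $Z_i^d$ of $\sigma\cap K^d$ with at most $C2^{(i-j)d}$ points. We take $c$ so small that every point of $A(\sigma\cap K^d)$ is within $2^{-i}$ of $A(Z_i^d)$. Set
\[
M_i^d=\max_{\zeta\in Z_i^d}\omega_i(A(\zeta)).
\]
By \eqref{eq:point},
\begin{equation}\label{eq:sup}
|u_{i+1}\circ A-u_i\circ A|+\dist(u_i\circ A,\N)\le CM_i^d\qquad\text{on }\sigma\cap K^d .
\end{equation}
Bounding the maximum of the $p$th powers by their sum, we get
\begin{equation}\label{eq:exp}
\mathbb E\,(M_i^d)^p\le C\,2^{(i-j)d}\,2^{jn}\int_{B_\sigma}\omega_i^p .
\end{equation}

Take first $d=k$. Since $k\le p-1$, \eqref{eq:exp} and \eqref{eq:sum} give $\sum_i\mathbb E\,(M_i^k)^p<\infty$. Thus $M_i^k\to0$ almost surely.

Take next $d=k-1\le p-2$, and let $S_\sigma=\sum_{i\ge j}M_i^{k-1}$. H\"older's inequality gives $S_\sigma^p\le C\sum_{i\ge j}2^{(i-j)/2}(M_i^{k-1})^p$. As $r_\sigma^{m-p}=2^{j(p-1)-jn}$, it follows from \eqref{eq:exp} that
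\[
r_\sigma^{m-p}\,\mathbb E\,S_\sigma^p\le C\sum_{i\ge j}2^{-(i-j)/2}\,2^{i(p-1)}\int_{B_\sigma}\omega_i^p .
\]
Sum over the simplices with $j(\sigma)=j$, using the bounded overlap, and then over $j$. By \eqref{eq:sum}, we obtain $\mathbb E\sum_\sigma r_\sigma^{m-p}S_\sigma^p\le C\E(u)$. We can therefore fix a realization of $A$ such that $\sum_\sigma r_\sigma^{m-p}S_\sigma^p\le C\E(u)$ and such that $M_i^k\to0$ for every $\sigma$.

By \eqref{eq:sup}, the maps $u_i\circ A$ converge locally uniformly on $K^{k-1}$ to a continuous map $f:K^{k-1}\to\N$, and $|f-u_j\circ A|\le CS_\sigma$ on $\sigma\cap K^{k-1}$. Applying \eqref{eq:point} with $y\in A(Z_j^{k-1})$ shows that $u_j$ oscillates by at most $CM_j^{k-1}\le CS_\sigma$ on $B_\sigma$. So \eqref{eq:close} and \eqref{eq:theta} hold with $\theta_\sigma=CS_\sigma$.

Finally, let $\tau$ be a $k$-simplex. Since $M_i^k\to0$, for large $i$ the map $\Pi\circ u_i\circ A$ is defined and continuous on $\tau$, and it is within $\delta$ of $f$ on $\partial\tau$. Hence $f|_{\partial\tau}$ extends continuously to $\tau$. These extensions define $f$ on $K^k$.
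\end{proof}

\subsection*{From oscillation bounds to Lipschitz bounds}
We begin with a single cell.

\begin{lemma}\label{lem:fill}
For $d\ge1$ and $L>0$, there exists $L'=L'(d,L,\N)$ with the following property. If $h:\overline{\B^d}\to\N$ is continuous and is $L$-Lipschitz on $\partial\B^d$, then some $L'$-Lipschitz map $h':\overline{\B^d}\to\N$ agrees with $h$ on $\partial\B^d$. If $\pi_d(\N)$ is finite, $h'$ can be chosen homotopic to $h$ relative to $\partial\B^d$.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the boundary values of such maps $h$ contain a finite $\delta$-net $\Phi$ for the uniform distance. For $\varphi\in\Phi$, the relative homotopy classes of continuous extensions of $\varphi$ are in bijection with $\pi_d(\N)$. Each class contains a Lipschitz map, by approximation and projection. Select a Lipschitz extension of $\varphi$ in every class if $\pi_d(\N)$ is finite, and in just one class otherwise. Finitely many maps are selected in all.

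Given $h$, take $\varphi\in\Phi$ within $\delta$ of $h$ on $\partial\B^d$, and put $e(x)=|x|\,(h-\varphi)(x/|x|)$. Then $|e|\le\delta$ and $\Lip e\le4L+\delta$. The map $\psi_0=\Pi(h-e)$ extends $\varphi$. Let $\psi$ be a selected extension of $\varphi$, taken in the class of $\psi_0$ when $\pi_d(\N)$ is finite, and set $h'=\Pi(\psi+e)$. This map agrees with $h$ on $\partial\B^d$, and its Lipschitz constant is bounded independently of $h$.

In the finite case, $h'$ is homotopic to $\Pi(\psi_0+e)$ relative to $\partial\B^d$. So is $h$, because $\psi_0+e-h=\Pi(h-e)-(h-e)$ has norm at most $\delta$ and vanishes on $\partial\B^d$.
\end{proof}

\begin{proposition}\label{prop:straight}
Assume the hypotheses of Theorem~\ref{thm:ext}, and let $f:K^k\to\N$ be continuous. There is a map $g:K^{k+1}\to\N$ that agrees with $f$ at the vertices and satisfies, on every simplex $\tau$ of $K^{k+1}$,
\[
(\diam\tau)\,\Lip(g|_\tau)\le C\,o(\tau),\qquad\text{where }o(\tau)=\diam f(\tau\cap K^{k-1}).
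\]
\end{proposition}

\begin{proof}
As there are finitely many shapes, we may give each simplex the metric of a regular simplex of unit side and prove that $\Lip(g|_\tau)\le C\,o(\tau)$.

Call $\tau$ \emph{small} if $o(\tau)\le\delta$. The small simplices form a subcomplex that contains all vertices. Let $\bar f$ be the piecewise affine interpolation of the values of $f$ at the vertices. On the small simplices put $g=\Pi\circ\bar f$; this map is well defined and satisfies the required bound. On those of dimension at most $k-1$, $H_s=\Pi\circ((1-s)f+s\bar f)$ is a homotopy from $f$ to $g$.

On the other simplices, any uniform Lipschitz bound will do. By induction on $d=1,\dots,k+1$, we extend $g$ to $K^d$ with such a bound, and we extend the homotopy $H$ from $f$ to $g$ to $K^{\min\{d,k-1\}}$. Let $\tau$ be a $d$-simplex that is not small. The Lipschitz constant of $g$ on $\partial\tau$ is uniformly bounded, by the induction hypothesis or, when $d=1$, because $\N$ is bounded.

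If $d\le k$, the homotopy extension property extends $H$ from $\partial\tau$ to a homotopy on $\tau$ that starts at $f|_\tau$. Its final map $h$ is a continuous extension of $g|_{\partial\tau}$. If $d=k+1$, a continuous extension $h$ exists because $\pi_k(\N)$ is trivial. In either case, we identify $\tau$ with a ball by a fixed bi-Lipschitz map and let $g|_\tau$ be the map $h'$ of Lemma~\ref{lem:fill}.

When $d\le k-1$, the group $\pi_d(\N)$ is finite, so we take $h'$ homotopic to $h$ relative to $\partial\tau$. We can then modify $H$ inside $\tau$, keeping it unchanged on $\partial\tau$, so that it goes from $f$ to $h'$. This completes the induction.
\end{proof}

\subsection*{Conclusion}
It remains to extend $g$ homogeneously to the simplices of higher dimension.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Take $f$ from Proposition~\ref{prop:random} and $g$ from Proposition~\ref{prop:straight}. By \eqref{eq:close}, on each face $\tau\subset\sigma$ of dimension at most $k+1$,
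\begin{equation}\label{eq:g}
\Lip(g|_\tau)\le C\theta_\sigma/r_\sigma\qquad\text{and}\qquad|g-u_{j(\sigma)}(x)|\le C\theta_\sigma\quad\text{for all }x\in B_\sigma .
\end{equation}

Let $(\lambda_v)$ be the barycentric coordinates of a point of $K$, indexed by all the vertices. Let $\lambda$ be the largest of them and $\mu$ the $(k+3)$th largest, counting multiplicities. Where $\lambda>\mu$, define
\[
P=\frac{\sum_v(\lambda_v-\mu)_+\,v}{\sum_v(\lambda_v-\mu)_+}
\qquad\text{and}\qquad U=g\circ P .
\]
At most $k+2$ weights are positive, so $P$ maps into $\sigma\cap K^{k+1}$ on each $\sigma$. It is locally Lipschitz on $\{\lambda>\mu\}$, with $|DP|\le C/(\lambda-\mu)$. Each of the finitely many parts of $\sigma$ on which the coordinates have a given order is mapped into a single face. Thus $U$ is locally Lipschitz on $\{\lambda>\mu\}$ and, by \eqref{eq:g},
\[
|DU|\le\frac{C\theta_\sigma}{r_\sigma(\lambda-\mu)}\qquad\text{almost everywhere in }\sigma .
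\]
If $k+1\ge m$, then $\lambda-\mu=\lambda\ge1/(m+1)$. Otherwise, where $\lambda-\mu\le\varepsilon$, some $k+3$ coordinates of $\sigma$ agree to within $\varepsilon$; this happens on a subset of $\sigma$ of measure at most $C\varepsilon^{k+2}r_\sigma^m$. Since $p<k+2$, in both cases $\int_\sigma(\lambda-\mu)^{-p}\le Cr_\sigma^m$. By \eqref{eq:theta},
\[
\int_\Omega|DU|^p\le C\sum_\sigma r_\sigma^{m-p}\theta_\sigma^p\le C\E(u).
\]
The closed set $\{\lambda=\mu\}$ lies in countably many affine subspaces of codimension $k+2\ge2$, so almost every line parallel to an axis avoids it. Hence $U\in W^{1,p}(\Omega,\N)$.

Finally, the second inequality in \eqref{eq:g} gives
\[
2^j\int_{2^{-j}}^{2^{1-j}}\!\!\int_{\B^n}|U(x,t)-u_j(x)|^p\dif x\dif t
\le C2^j\sum_{j(\sigma)=j}r_\sigma^m\theta_\sigma^p\le C2^{-j(p-1)}\E(u).
\]
In $L^p(\B^n)$, the averages $u_j$ converge to $u$ as $j\to\infty$, and $U(\cdot,t)$ converges to the trace of $U$ as $t\to0$. The trace of $U$ is therefore $u$.
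\end{proof}

\end{document}
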